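\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{\textbf{Large global solutions of the generalized chemotaxis-Navier-Stokes system in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chemotaxis-Navier-Stokes system in $\R^3$ with fluid dissipation $(-\Delta)^\alpha$. The sensitivity $\chi$ and the consumption rate $f$ belong to an open class that contains every positive constant $\chi$ with every concave $f$. For $\alpha>\frac12$ we show that a Prodi-Serrin condition on the velocity alone prevents blow-up. For $\alpha\ge\frac54$ we deduce that strong solutions are global for $H^2$ data of any size. In this class, this removes the smallness of the oxygen concentration from a theorem of He, Shou and Wu. For arbitrary $\chi$ and $f$, their smallness condition is replaced by $\|c_0\|_\infty\|\chi\|_\infty<\pi$. We also prove time-independent bounds and heat-equation decay rates with large bacterial density and large oxygen concentration. The main tool is a Morrey estimate for $n+|\nabla c|^2$ that is linear in the local size of this quantity.
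\end{abstract}

\noindent{\bf Keywords.} Chemotaxis-Navier-Stokes system; Large data; Prodi-Serrin criterion; Morrey estimate; Time decay.\\
2020 {\bf MSC.} 35A01; 35B40; 35B44; 35Q35; 92C17.

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t n+u\cdot\nabla n=\Delta n-\nabla\cdot(\chi(c)n\nabla c),\\
\partial_t c+u\cdot\nabla c=\Delta c-nf(c),\\
\partial_t u+u\cdot\nabla u+\nabla P=-(-\Delta)^\alpha u-n\nabla\phi,\\
\nabla\cdot u=0
\end{cases}
\end{equation}
in $\R^3$, with initial data $(n_0,c_0,u_0)$. Bacteria of density $n$ consume oxygen of concentration $c$ at the rate $f(c)$, and respond to its gradient with sensitivity $\chi(c)$. Both are carried by a fluid with velocity $u$ and pressure $P$, on which the bacteria act through a given potential $\phi$. The case $\alpha=1$ is the model of Tuval et al.\ \cite{Tuval}.

For $n=c=0$ one obtains the generalized Navier-Stokes equations. These are globally regular for $\alpha\ge\frac54$ by a theorem of Lions \cite{Lions}. For $\alpha=1$, a solution stays regular as long as $u\in L^p_tL^q_x$ with $\frac2p+\frac3q\le1$, $q>3$, a criterion going back to Prodi \cite{Prodi} and Serrin \cite{Serrin}.

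In the coupled system, chemotaxis is a second possible source of singularities. For $\alpha=1$, Duan, Lorz and Markowich \cite{DLM} constructed global solutions near constant states, and Winkler \cite{W12,W16} constructed large weak solutions under structural conditions on $\chi$ and $f$. For small $\|c_0\|_\infty$, global classical solutions were obtained in \cite{Tao,BK} without fluid and in \cite{CKL} with a Stokes fluid. The blow-up criteria of \cite{CKL,CPX,DL} for the Navier-Stokes coupling all involve $n$ or $c$ in addition to $u$. Partial regularity was studied by Chen, Li and Wang \cite{CLW}.

He, Shou and Wu \cite{HSW} treated \eqref{sys} with general $\alpha$. They proved a Prodi-Serrin criterion in terms of $n$ and $u$ for $\alpha>\frac34$, and global existence for $\alpha\ge\frac54$ when $\|c_0\|_\infty$ is small. For $\frac34<\alpha<\frac54$ they proved global existence and decay when all of $n_0,c_0,u_0$ are small in $L^2$.

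The closest large-data results are due to Shi, Wang and Yang. For $\chi=1$ and $f(c)=c$, they proved global regularity for the chemotaxis-Stokes system in $\R^3$ \cite{SWY1}, and for the fluid-free system in bounded domains of any dimension \cite{SWY2}. They use a compactness argument at a putative blow-up time and an $\eps$-regularity theorem, and obtain bounds on finite time intervals.

Our aim is a large-data theory for \eqref{sys} itself, with the convection term, general coefficients, and bounds that are uniform in time.

\paragraph{Main results.} As in \cite{HSW}, we always assume
\begin{gather}
(n_0,c_0,u_0)\in H^2(\R^3),\qquad n_0,c_0\ge0,\qquad\nabla\cdot u_0=0,\label{H1}\\
\chi\in W^{2,\infty}_{loc}([0,\infty)),\quad f\in W^{1,\infty}_{loc}([0,\infty)),\quad f\ge0,\quad f(0)=0,\quad\nabla\phi\in W^{2,\infty}(\R^3).\label{H2}
\end{gather}
By \cite[Theorem 1.1]{HSW}, for $\alpha>\frac12$ there is a unique strong solution on a maximal interval $[0,T_*)$, and for every $T<T_*$,
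\begin{equation}\label{class}
n,c\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad u\in C([0,T];H^2)\cap L^2(0,T;H^{2+\alpha}).
\end{equation}

We call $(\chi,f)$ \emph{admissible on} $[0,M]$ if there are a positive $h\in C^2([0,M])$ with $1/h$ concave, a Lipschitz function $y\ge0$, and a constant $\kappa>0$ such that
\begin{equation}\label{ric}
y'\ge y^2+hfy+\tfrac14(\chi-hf)^2-hf'-\tfrac12h'f+\kappa\quad\text{a.e. on }[0,M].
\end{equation}
Our last standing assumption is that, for some $M>0$,
\begin{equation}\label{H3}
\|c_0\|_\infty\le M\quad\text{and}\quad(\chi,f)\text{ is admissible on }[0,M].
\end{equation}

\begin{proposition}\label{adm}
Each of the following conditions implies admissibility on $[0,M]$:
\begin{itemize}
\item[(i)] $\chi f$ is nondecreasing and $f=\chi g$, where $g$ is Lipschitz and concave on $[0,M]$ and positive on $(0,M]$;
\item[(ii)] $M\|\chi\|_{L^\infty(0,M)}<\pi$.
\end{itemize}
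Admissibility persists under small perturbations of $(\chi,f)$ in $L^\infty(0,M)\times W^{1,\infty}(0,M)$.
\end{proposition}

By (i), assumption \eqref{H3} \emph{places no restriction on the initial data} in each of these cases:
\begin{itemize}
\item $\chi$ is a positive constant and $f\not\equiv0$ is concave, for example $f(c)=c$ or $f(c)=c/(1+c)$;
\item $\chi=\mu f$ with $\mu>0$ and $f$ nondecreasing, which allows both to vanish below an oxygen threshold;
\item $\chi>0$, $(f/\chi)'>0$, $(f/\chi)''\le0$ and $(\chi f)'\ge0$, the conditions of the weak theory in \cite{W12,W16}.
\end{itemize}

The first theorem shows that any singularity must be visible in the velocity.

\begin{theorem}\label{T1}
Let $\alpha>\frac12$ and assume \eqref{H1}, \eqref{H2} and \eqref{H3}. If $T_*<\infty$, then
\[
\int_0^{T_*}\|u\|_{L^q}^p\,dt=\infty
\]
for all $p\in(1,\infty)$ and $q$ such that
\begin{equation}\label{PS}
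\frac{2\alpha}p+\frac3q\le2\alpha-1,\qquad\max\Big\{\frac32,\frac3{2\alpha-1}\Big\}<q\le\infty.
\end{equation}
\end{theorem}

\begin{remark}
Under \eqref{H3}, this deletes the condition on $n$ from \cite[Theorem 1.2]{HSW} and lowers the threshold for $\alpha$ from $\frac34$ to $\frac12$. For $\alpha=1$ it is exactly the criterion for the Navier-Stokes equations. To our knowledge it is new even for $\alpha=1$, $\chi=1$, $f(c)=c$.
\end{remark}

Our main result extends Lions' theorem to \eqref{sys}.

\begin{theorem}\label{T2}
Let $\alpha\ge\frac54$ and assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Then $T_*=\infty$. Thus \eqref{sys} has a unique solution satisfying \eqref{class} for every $T>0$.
\end{theorem}

\begin{remark}
By Proposition \ref{adm}(ii), Theorem \ref{T2} contains \cite[Theorem 1.4]{HSW}, with an explicit threshold. In the three cases listed above, no smallness remains. We do not need the finite mass, moment and Fisher information assumed in \cite{SWY1}, although that paper allows a constant oxygen background, which \eqref{H1} excludes. The Stokes coupling is treated in Section \ref{S5}.
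\end{remark}

The last theorem describes the behavior for large times.

\begin{theorem}\label{T3}
Let $\frac12<\alpha<\frac32$. Assume \eqref{H1}, \eqref{H2}, \eqref{H3}, $n_0,c_0\in L^1$, and
\[
\Gamma:=\big\||x|^{1+\alpha}\nabla\phi\big\|_{L^\infty}<\infty,\qquad
\|(n_0,c_0,u_0)\|_{H^2}+\|n_0\|_{L^1}+\|\nabla\phi\|_{W^{2,\infty}}\le A.
\]
There is $\delta=\delta(\alpha,A,M,\chi,f)>0$ with the following property. If
\[
\text{either}\quad\alpha\ge\tfrac54\quad\text{or}\quad\|u_0\|_{L^2}+\Gamma\|n_0\|_{L^2}\le\delta,
\]
then $T_*=\infty$ and
\begin{gather}
\sup_{t\ge0}\|(n,c,u)\|_{H^2}^2+\int_0^\infty\|(\nabla n,\nabla c,(-\Delta)^{\alpha/2}u)\|_{H^2}^2\,dt<\infty,\label{unif}\\
\|(n,c)(t)\|_{L^r}\le C_r(1+t)^{-\frac32(1-\frac1r)}\quad(1\le r<\infty),\qquad
\|(\nabla n,\nabla c)(t)\|_{L^2}\le C(1+t)^{-\frac54}.\label{decay}
\end{gather}
If $\alpha\le\frac54$, then also $\|(-\Delta)^{\alpha/2}u(t)\|_{L^2}\le C(1+t)^{-1/2}$.
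\end{theorem}

\begin{remark}
These are the rates of the linear equations, obtained for small data in \cite[Theorem 1.5]{HSW}. For $\frac54\le\alpha<\frac32$ we assume no smallness. For $\alpha<\frac54$, $c_0$ may be large, and so may $n_0$ if the buoyancy is weak. Unlike the threshold in \cite{HSW}, our $\delta$ depends on a bound for the mass.
\end{remark}

We now describe the proof. Put $\rho=n+|\nabla c|^2$. The first two equations of \eqref{sys} are invariant under
\begin{equation}\label{scal}
(n,c,u)(t,x)\mapsto(R^2n,\,c,\,Ru)(t_0+R^2t,\,x_0+Rx),
\end{equation}
so the critical size of $\rho$ at scale $r$ is $r^{-2}$. We show that its averages grow at most like $r^{-1/2}$. There are three steps.
\begin{enumerate}
\item An entropy inequality gives a reverse H\"older inequality for $\rho$ with no additive constant.
\item At a scale where the rescaled $\nabla c$ is small in measure, the average of $\rho$ then behaves almost as for the heat equation, however large or small it is.
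\item Since $c$ is a bounded subsolution, only $o(m)$ of the first $m$ scales fail this condition.
\end{enumerate}

Several ingredients come from earlier work. Our entropy combines the functional of \cite{DLM,W12} with a signal-dependent weight in the spirit of \cite{Tao}. Local entropy inequalities appear in \cite{CLW}. From \cite{SWY1} we take two ideas: the local entropy estimate can be made uniform in the size of the density, and the heat kernel forces $c$ to flatten at small scales. Counting exceptional scales is a familiar device in geometric analysis \cite{CN}. The new point is the homogeneous estimate for $\rho$ across all scales, which gives Proposition \ref{key}. It needs neither compactness nor a separate $\eps$-regularity theorem, and it does not use strict positivity of $f$.

Section \ref{S2} collects preliminary facts. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}. Section \ref{S5} contains an extension and open questions. Proposition \ref{adm} is proved in the appendix.

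\section{Preliminaries}\label{S2}

\paragraph{Notations.} We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, $\Lambda=(-\Delta)^{1/2}$, and $\mathbb P$ for the Leray projection. We set $D_t=\partial_t+u\cdot\nabla$, $\chi_*=\|\chi\|_{L^\infty(0,M)}$, $Q_r(t,x)=(t-r^2,t)\times B_r(x)$ and $Q_r=Q_r(0,0)$. Repeated indices are summed. Functions such as $\chi,f,h,y$ are evaluated at $c$ when no argument is shown.

Besides the Sobolev, Gagliardo-Nirenberg and Hardy-Littlewood-Sobolev inequalities, we use three standard estimates. They are Hardy's inequality \cite{BCD}, the Kato-Ponce inequality \cite{GO} combined with Sobolev embedding, and the kernel bounds for $S(t)=e^{-t\Lambda^{2\alpha}}$ \cite{MYZ}:
\begin{align}
\||x|^{-s}w\|_2&\le C\|\Lambda^sw\|_2,&&0\le s<\tfrac32,\label{hardy}\\
\|\Lambda^s(w\otimes w)\|_2&\le C\|w\|_q\|\Lambda^{s+3/q}w\|_2,&&s>0,\ 2<q\le\infty,\label{KP}\\
\|\nabla^jS(t)\mathbb Pw\|_r&\le Ct^{-\frac j{2\alpha}-\frac3{2\alpha}(\frac1b-\frac1r)}\|w\|_b,&&j=0,1,\ 1\le b\le r,\ 1<r<\infty.\label{semi}
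\end{align}

\begin{lemma}\label{heat}
Let $\partial_tw-\Delta w=\nabla\cdot F$ in $Q_{1/2}$, let $0<\theta\le\frac14$, and let $(a,b)=(1,1)$ or $(2,\frac53)$. Then
\[
\|w\|_{L^a(Q_\theta)}^a\le C\theta^5\|w\|_{L^a(Q_{1/2})}^a+C\|F\|_{L^b(Q_{1/2})}^a
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $w_1$ be the heat potential of $\nabla\cdot(F\mathbf 1_{Q_{1/2}})$. The gradient of the heat kernel lies in $L^r((0,1)\times\R^3)$ for $1\le r<\frac54$. Young's inequality with $r=1$ or $r=\frac{10}9$ gives $\|w_1\|_{L^a(Q_{1/2})}\le C\|F\|_{L^b(Q_{1/2})}$. The function $w-w_1$ is caloric in $Q_{1/2}$, so its supremum on $Q_{1/4}$ is at most $C\|w-w_1\|_{L^a(Q_{1/2})}$.
\end{proof}

The next bounds depend neither on $u$ nor on admissibility.

\begin{lemma}\label{basic}
On $[0,T_*)$ we have $n\ge0$, $0\le c\le M$, and
\begin{equation}\label{b1}
\ddt\|c\|_2^2+2\|\nabla c\|_2^2\le0,\qquad
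\|n\mathbf 1_{n>1}\|_1+\|n\mathbf 1_{n\le1}\|_2^2\le C\|(n_0,c_0)\|_2^2.
\end{equation}
If $n_0,c_0\in L^1$, then $\|n(t)\|_1=\|n_0\|_1$ and $\|c(t)\|_r\le C(1+t)^{-\frac32(1-\frac1r)}$ for $1\le r\le\infty$.
\end{lemma}

\begin{proof}
The maximum principle gives the pointwise bounds, and testing by $c$ gives the first inequality. For the second we use a logarithmic test function, as in \cite{W15}. The function $\Psi(n)=n-\log(1+n)$ is comparable to $\min\{n,n^2\}$, and
\[
\ddt\int\Psi(n)=-\int\frac{|\nabla n|^2}{(1+n)^2}+\int\frac{\chi n\nabla n\cdot\nabla c}{(1+n)^2}\le\frac{\chi_*^2}4\|\nabla c\|_2^2.
\]
Mass conservation follows by testing with cutoffs $\zeta(x/R)$, since $n(u+\chi\nabla c)\in L^1$ and $\|\Delta(\zeta(\cdot/R))\|_2\to0$. Finally, $c$ lies below the solution of $D_tw=\Delta w$ with $w(0)=c_0$. Nash's estimate \cite{Nash} $\|w(t)\|_r\le Ct^{-\frac32(1-\frac1r)}\|c_0\|_1$ applies, because a divergence-free drift drops out of the energy identities for this equation and its adjoint.
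\end{proof}

If $T_*<\infty$, then \eqref{semi} and \eqref{b1} give
\begin{equation}\label{buoy}
\sup_{t<T_*}\int_0^t\|S(t-s)\mathbb P(n\nabla\phi)(s)\|_r\,ds<\infty
\quad\text{whenever }2\le r<\infty,\ \ 3\Big(1-\frac1r\Big)<2\alpha.
\end{equation}

\section{Regularity criterion}\label{S3}

\subsection{A Morrey estimate}

In this subsection only the first, second and fourth equations of \eqref{sys} are used, so we may rescale by \eqref{scal}. Fix $3<q\le\infty$ and $p$ with $\frac2p+\frac3q=1$. Constants depend only on $q,M,\chi,f$. Recall that $\rho=n+|\nabla c|^2$.

\begin{proposition}\label{key}
There are $\delta_*\in(0,1]$ and $C$ with the following property. Suppose that $[t-R^2,t]\subset[0,T_*)$ and $\|u\|_{L^p(t-R^2,t;L^q)}\le\delta_*$. Put $\M=\sup_xR^{-5}\iint_{Q_R(t,x)}\rho$. Then
\begin{align}
\int_{B_r(x)}\rho(t)&\le C\M R^{1/2}r^{5/2}&&\text{for }x\in\R^3,\ 0<r\le R/2,\label{morrey}\\
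\int\rho(t)w^2&\le C\M\big(R\|w\|_2\|\nabla w\|_2+\|w\|_2^2\big)&&\text{for }w\in H^1(\R^3).\label{form}
\end{align}
\end{proposition}

The proof rests on four lemmas. We may assume $(1/h)''<0$ on $[0,M]$. Indeed, subtracting a small multiple of $s^2$ from $1/h(s)$ preserves \eqref{ric} with $\kappa/2$ in place of $\kappa$. For a constant $\lambda>0$, define
\begin{gather*}
N=n+\lambda,\qquad\ell=\log(N/\lambda)\ge0,\qquad k(s)=\int_0^sy,\qquad V=\sqrt{\lambda+\rho},\qquad W=(1+\ell)V,\\
\eta=N\ell-n+nk(c)+\tfrac12h(c)|\nabla c|^2,\qquad
\D=\frac{|\nabla n|^2}N+N|\nabla c|^2+|\nabla^2c|^2+|\nabla c|^4.
\end{gather*}

\begin{lemma}\label{ent}
There are $\kappa_0>0$ and $C$, independent of $\lambda$, and a vector field $F$ such that
\begin{equation}\label{entineq}
D_t\eta-\nabla\cdot F+\kappa_0\D\le C\lambda|\nabla c|^2-h\,\partial_ic\,\partial_jc\,\partial_iu_j
\end{equation}
and
\begin{equation}\label{pt}
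0\le\eta\le CVW,\qquad V^2\le C(\eta+\lambda),\qquad|F|\le CW\sqrt\D,\qquad|\nabla V|\le C\sqrt\D.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{class} and the equations, $\partial_tn,\partial_tc\in L^2_tH^1$ locally in time. The following identities therefore hold a.e.\ and in distributions. The Lipschitz functions $f,y$ cause no difficulty, since $\nabla c=0$ a.e.\ on the preimage under $c$ of a null set.

Put $J=\nabla n-\chi n\nabla c$, so that $D_tn=\nabla\cdot J$. Then
\begin{align*}
D_t(N\ell-n+nk)&=(\ell+k)\nabla\cdot J+ny(\Delta c-nf)\\
&=\nabla\cdot\big((\ell+k)J+ny\nabla c\big)-\frac{|\nabla n|^2}N-\Big(2y-\chi\frac nN\Big)\nabla n\cdot\nabla c\\
&\quad-(y'-\chi y)n|\nabla c|^2-n^2yf.
\end{align*}
Differentiating the equation for $c$ gives
\[
(D_t-\Delta)\frac{h|\nabla c|^2}2=-hf\nabla n\cdot\nabla c-\Big(hf'+\frac{h'f}2\Big)n|\nabla c|^2-h\,\partial_ic\,\partial_jc\,\partial_iu_j-\mathcal B,
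\]
where
\begin{align*}
\mathcal B&=h|\nabla^2c|^2+2h'\,\partial_{ij}c\,\partial_ic\,\partial_jc+\tfrac12h''|\nabla c|^4\\
&=h\Big|\nabla^2c+\frac{h'}h\nabla c\otimes\nabla c\Big|^2-\frac{h^2}2\Big(\frac1h\Big)''|\nabla c|^4
\ \ge\ C^{-1}\big(|\nabla^2c|^2+|\nabla c|^4\big).
\end{align*}
Set
\[
F=(\ell+k)J+ny\nabla c+\tfrac12\nabla(h|\nabla c|^2),\qquad A_1=y+\tfrac12(hf-\chi),\qquad A_2=y'-\chi y+hf'+\tfrac12h'f.
\]
Add the two identities, write $n=N-\lambda$, and discard $n^2yf\ge0$. This gives
\begin{multline*}
D_t\eta-\nabla\cdot F+\mathcal B+\Big[\frac{|\nabla n|^2}N+2A_1\nabla n\cdot\nabla c+A_2N|\nabla c|^2\Big]\\
\le\lambda A_2|\nabla c|^2-\frac{\lambda\chi}N\nabla n\cdot\nabla c-h\,\partial_ic\,\partial_jc\,\partial_iu_j.
\end{multline*}
Condition \eqref{ric} says precisely that $A_2\ge A_1^2+\kappa$. As $A_1,A_2$ are bounded, the bracket is at least $C^{-1}(|\nabla n|^2/N+N|\nabla c|^2)$. Since $\lambda\le N$, the middle term on the right is at most $\gamma|\nabla n|^2/N+C_\gamma\lambda|\nabla c|^2$ for any $\gamma>0$. This proves \eqref{entineq}.

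For \eqref{pt}, note that $N\ell-n\ge0$, and that $N\ell-n\ge N$ when $N\ge e^2\lambda$. The remaining bounds follow from the definitions.
\end{proof}

In the next three lemmas the solution is defined for $-1\le t\le0$, and
\[
E=\iint_{Q_1}\rho,\qquad U=\|u\|_{L^p(-1,0;L^q)}.
\]

\begin{lemma}[Reverse H\"older inequality]\label{RH}
There is $\delta_0\in(0,1]$ such that $U\le\delta_0$ implies
\[
\int_{B_{1/2}}\rho(0)+\|\rho\|_{L^{5/3}(Q_{1/2})}+\iint_{Q_{1/2}}n|\nabla c|^2\le CE,\qquad
\iint_{Q_{1/2}}|u|^2\rho\le CU^2E.
\]
\end{lemma}

\begin{proof}
We may assume $E>0$. We choose $\lambda=E$, so that $\|V\|_{L^2(Q_1)}^2\le C\lambda$. Fix $\xi\in C_c^\infty((-1,0]\times B_1)$ with $0\le\xi\le1$ and $\xi=1$ on $Q_{1/2}$. Put $\zeta=\xi^6$ and
\[
X=\sup_{-1\le t\le0}\|V\zeta\|_2^2+\iint\big(|\nabla(V\zeta)|^2+\D\zeta^2\big)<\infty.
\]
The H\"older and Gagliardo-Nirenberg inequalities give
\begin{equation}\label{emb}
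\|V\zeta\|_{L^{10/3}(Q_1)}^2\le CX,\qquad\iint|u|^2V^2\zeta^2\le CU^2X.
\end{equation}
Testing $(D_t-\Delta)c^2\le-2|\nabla c|^2$ by $\zeta^2$ gives
\begin{equation}\label{cacc}
2\iint|\nabla c|^2\zeta^2\le M^2\iint|(D_t+\Delta)\zeta^2|\le C.
\end{equation}

Now test \eqref{entineq} by $\zeta^2$, and move the derivative off $u$ in the last term. We have
\[
|\partial_i(h\,\partial_ic\,\partial_jc\,\zeta^2)|\le CV\sqrt\D\,\zeta^2+CV^2\zeta|\nabla\zeta|,\qquad
|\nabla\zeta|^2+\zeta|\partial_t\zeta|\le C\xi^{10}.
\]
By \eqref{pt} and Young's inequality,
\[
\ddt\int\eta\zeta^2+\frac{\kappa_0}2\int\D\zeta^2\le C\int\big(W^2\xi^{10}+|u|^2V^2\zeta^2+\lambda|\nabla c|^2\zeta^2\big).
\]
Integrating in time and using \eqref{pt}, \eqref{emb} and \eqref{cacc}, we find
\[
X\le C\lambda+CU^2X+C\iint W^2\xi^{10}.
\]
Since $(1+\ell)^2\le C(N/\lambda)^{1/3}\le C\lambda^{-1/3}V^{2/3}$ and $\xi^{10}=\zeta^{5/3}$, the Cauchy-Schwarz inequality yields
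\[
\iint W^2\xi^{10}\le C\lambda^{-1/3}\iint_{Q_1}V\,(V\zeta)^{5/3}\le C\lambda^{1/6}X^{5/6}.
\]
Hence $X\le C\lambda=CE$ if $U$ is small. The assertions follow from this and \eqref{emb}.
\end{proof}

\begin{lemma}[A good scale]\label{good}
There are $\theta\in(0,\frac14]$, $\eps\in(0,1)$ and $\delta_*\in(0,\delta_0]$ such that, if $U\le\delta_*$ and $|Q_1\cap\{|\nabla c|>\eps\}|\le\eps$, then
\[
\iint_{Q_\theta}\rho\le\theta^{19/4}E.
\]
\end{lemma}

\begin{proof}
In this proof, constants are independent of $\theta$ and $\eps$. Let $\Sigma=Q_{1/2}\cap\{|\nabla c|>\eps\}$. Lemma \ref{RH} and H\"older's inequality give $\iint_\Sigma\rho\le C\eps^{2/5}E$.

\emph{The density.} By Lemma \ref{RH},
\[
\iint_{Q_{1/2}}n|\nabla c|\le\eps E+\Big(\iint_{Q_{1/2}}n|\nabla c|^2\Big)^{\frac12}\Big(\iint_\Sigma n\Big)^{\frac12}\le C\eps^{1/5}E,\qquad
\iint_{Q_{1/2}}n|u|\le CUE.
\]
Lemma \ref{heat}, with $w=n$ and $a=1$, gives
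\[
\iint_{Q_\theta}n\le C(\theta^5+\eps^{1/5}+U)E.
\]

\emph{The signal.} If $E\ge\eps$, then
\[
\iint_{Q_\theta}|\nabla c|^2\le C\eps^2+\iint_\Sigma\rho\le C\eps^{2/5}E.
\]
If $E<\eps$, we use $(\partial_t-\Delta)\partial_ic=-\partial_i(u\cdot\nabla c+nf)$. Lemma \ref{RH} gives
\[
\|u\cdot\nabla c+nf\|_{L^{5/3}(Q_{1/2})}^2\le C(U^2E+E^2)\le C(U^2+\eps)E.
\]
Lemma \ref{heat} with $a=2$ then gives $\iint_{Q_\theta}|\nabla c|^2\le C(\theta^5+U^2+\eps)E$.

In both cases $\iint_{Q_\theta}\rho\le C_1(\theta^5+\eps^{1/5}+U)E$. Choose $\theta$ with $3C_1\theta^{1/4}\le1$, and then take $\eps=\theta^{25}$ and $\delta_*=\min\{\delta_0,\theta^5\}$.
\end{proof}

Fix these constants. Call an integer $j\ge0$ \emph{bad} if
\[
\big|Q_{\theta^j}\cap\{|\nabla c|>\eps\theta^{-j}\}\big|>\eps\theta^{5j}.
\]

\begin{lemma}[Few scales are bad]\label{count}
If $U\le1$, the number $\nu_m$ of bad integers $j<m$ satisfies $\nu_m\le C(1+m)^{1-1/p}$.
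\end{lemma}

\begin{proof}
Let $G=(4\pi|t|)^{-3/2}e^{-|x|^2/(4|t|)}$ for $t<0$. Then $(\partial_t+\Delta)G=0$ and $\|\nabla G\|_{q'}=C|t|^{-1+1/p}$. Therefore
\[
\ddt\int c^2G+2\int|\nabla c|^2G\le\int c^2u\cdot\nabla G\le C\|u\|_q|t|^{-1+1/p}.
\]
Since $0\le\int c^2G\le M^2$, H\"older's inequality gives
\begin{equation}\label{budget}
\int_{-1}^{-\tau}\!\int|\nabla c|^2G\le C(1+|\log\tau|)^{1-1/p},\qquad0<\tau<1.
\end{equation}
Put $\sigma=\eps/(2|B_1|)$ and $I_j=(-\theta^{2j},-\sigma\theta^{2j})$. If $j$ is bad, then $|\nabla c|>\eps\theta^{-j}$ on a subset of $I_j\times B_{\theta^j}$ of measure at least $\frac\eps2\theta^{5j}$. On this subset $G\ge C^{-1}\theta^{-3j}$. Hence $\int_{I_j}\int|\nabla c|^2G\ge C^{-1}$, with $C$ independent of $j$. The overlap of the intervals $I_j$ is bounded in terms of $\sigma$ and $\theta$. Sum over the bad $j<m$ and use \eqref{budget} with $\tau=\sigma\theta^{2m}$.
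\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{scal} we may take $R=1$ and $t=0$, and $x=0$ in \eqref{morrey}. Put $a_j=\theta^{-5j}\iint_{Q_{\theta^j}}\rho$. We always have $a_{j+1}\le\theta^{-5}a_j$. The norm $L^p_tL^q_x$ of $u$ is scale invariant. So if $j$ is not bad, Lemma \ref{good} applied at scale $\theta^j$ gives $a_{j+1}\le\theta^{-1/4}a_j$.

As $p<\infty$, Lemma \ref{count} implies $\nu_m\le\frac m{20}+C$. Thus
\[
a_m\le\theta^{-m/4-5\nu_m}a_0\le C\theta^{-m/2}\M,
\]
and so $\iint_{Q_r}\rho\le C\M r^{9/2}$ for all $r\le1$. Lemma \ref{RH} at scale $2r$ gives $\int_{B_r}\rho(0)\le Cr^{-2}\iint_{Q_{2r}}\rho$. This proves \eqref{morrey}.

Summing \eqref{morrey} over dyadic annuli, we obtain $\int_{B_{1/2}(z)}\rho(0,x)|x-z|^{-2}dx\le C\M$ for every $z$. For $\varphi\in W^{1,1}(\R^3)$, the usual potential estimate gives
\[
|\varphi(x)|\le C\int_{B_{1/2}(x)}\frac{|\nabla\varphi(z)|+|\varphi(z)|}{|x-z|^2}\,dz\quad\text{for a.e. }x.
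\]
Take $\varphi=w^2$, multiply by $\rho(0,x)$, and integrate. This proves \eqref{form}.
\end{proof}

\subsection{Higher-order estimates}

The following energy estimates are similar to those in \cite[Section 3]{HSW}. We need them for all $\alpha>\frac12$, with constants independent of time.

\begin{lemma}\label{high}
Let $\beta=\min\{\alpha,1\}$ and $0\le s<\frac32$. Let $\frac{2\beta}p+\frac3q=2\beta-1$ with $\frac3{2\beta-1}<q\le\infty$. Suppose that $T\le T_*$ and
\[
\|(n_0,c_0,u_0)\|_{H^2}+\|\nabla\phi\|_{W^{2,\infty}}+\int_0^T\big(\|n\|_{H^1}^2+\|\Lambda^su\|_2^2+\|u\|_q^p\big)dt\le K.
\]
Then, with $C$ depending only on $K,\alpha,s,q,M,\chi,f$,
\[
\sup_{t<T}\big(\|(n,c)\|_{H^2}^2+\|\nabla u\|_{H^1}^2\big)+\int_0^T\big(\|(\nabla n,\nabla c)\|_{H^2}^2+\|\Lambda^{1+\alpha}u\|_{H^1}^2\big)dt\le C.
\]
\end{lemma}

\begin{proof}
For $m=1,2$, the equation for $u$ gives
\[
\frac12\ddt\|\Lambda^mu\|_2^2+\|\Lambda^{m+\alpha}u\|_2^2\le C\big(\|\Lambda^{m+1-\beta}(u\otimes u)\|_2+\|n\|_{H^m}\big)\|\Lambda^{m+\beta}u\|_2.
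\]
Put $\gamma=(1-\beta+3/q)/\beta\in[0,1)$, so that $p=2/(1-\gamma)$. By \eqref{KP},
\[
\|\Lambda^{m+1-\beta}(u\otimes u)\|_2\le C\|u\|_q\|\Lambda^mu\|_2^{1-\gamma}\|\Lambda^{m+\beta}u\|_2^\gamma.
\]
Also $\|\Lambda^{m+\beta}u\|_2^2\le\|\Lambda^{m+\alpha}u\|_2^2+\|\Lambda^su\|_2^2$. Hence
\begin{equation}\label{um}
\ddt\|\Lambda^mu\|_2^2+\|\Lambda^{m+\alpha}u\|_2^2\le C\|u\|_q^p\|\Lambda^mu\|_2^2+C\|n\|_{H^m}^2+\|\Lambda^su\|_2^2.
\end{equation}
Apply Gr\"onwall's lemma with $m=1$. Since $s<\frac32<1+\alpha$, it follows that $\omega:=\|u\|_\infty+\|\nabla u\|_3$ is bounded in $L^2(0,T)$.

Next, $\|u\cdot\nabla w\|_{H^1}\le C\omega\|\nabla w\|_{H^1}$ and $\|nf(c)\|_{H^1}\le C\|n\|_{H^1}(1+\|\nabla c\|_{H^1})$. Therefore
\[
\ddt\|\nabla c\|_{H^1}^2+\|\Delta c\|_{H^1}^2\le C\big(\omega^2+\|n\|_{H^1}^2\big)\big(1+\|\nabla c\|_{H^1}^2\big).
\]
With \eqref{b1}, this bounds $c$ in $L^\infty_tH^2$ and $\nabla c$ in $L^2_tH^2$. Since
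\[
|\nabla^2(\chi\nabla c)|\le C\big(|\nabla^3c|+|\nabla c||\nabla^2c|+|\nabla c|^3\big),
\]
we have $\|\chi\nabla c\|_{H^2}\le C(1+\|c\|_{H^2})^2\|\nabla c\|_{H^2}$, which is bounded in $L^2(0,T)$.

The space $H^2$ is an algebra, and the transport term vanishes at the $L^2$ level. Thus
\[
\ddt\|n\|_{H^2}^2+\|\nabla n\|_{H^2}^2\le C\big(\omega^2+\|\chi\nabla c\|_{H^2}^2\big)\|n\|_{H^2}^2.
\]
This gives the bounds for $n$. In particular $\int_0^T\|n\|_{H^2}^2\le C$, and \eqref{um} with $m=2$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{pfT1}

Suppose that $T_*<\infty$ and $u\in L^p(0,T_*;L^q)$. After decreasing $p$, we may assume that equality holds in the first condition of \eqref{PS}. Then $1-\frac1p=\frac1{2\alpha}(1+\frac3q)$.

\medskip\noindent\textbf{Step 1: The velocity is critical for the heat equation.} We claim that
\begin{equation}\label{crit}
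u\in L^{p_0}(0,T_*;L^{q_0})\quad\text{for some }q_0>3,\quad\frac2{p_0}+\frac3{q_0}=1.
\end{equation}
If $\alpha\le1$, take $q_0=q$; then $p_0\le p$.

If $\alpha>1$, choose $r>3$ as in \eqref{buoy}. Since $q>\frac32$, we have $\frac1q+\frac1r<1$. For $t_1<t<T_*$, Duhamel's formula, \eqref{semi} and \eqref{buoy} give
\[
\|u(t)\|_r\le C(1+\|u(t_1)\|_r)+C\int_{t_1}^t(t-s)^{-1+1/p}\|u(s)\|_q\|u(s)\|_r\,ds.
\]
Fix a finite $a\ge\frac{2r}{r-3}$ with $\frac1a+\frac1p<1$. For $t_1<T<T_*$, the Hardy-Littlewood-Sobolev inequality in time yields
\[
\|u\|_{L^a(t_1,T;L^r)}\le C(1+\|u(t_1)\|_r)+C\|u\|_{L^p(t_1,T_*;L^q)}\|u\|_{L^a(t_1,T;L^r)},
\]
with $C$ independent of $t_1$ and $T$. For $t_1$ close to $T_*$ the last term can be absorbed. Letting $T\uparrow T_*$ proves \eqref{crit} with $q_0=r$.

\medskip\noindent\textbf{Step 2: $L^2$-estimate of $n$.} Choose $R$ with $2R^2<T_*$ and $\|u\|_{L^{p_0}(T_*-2R^2,T_*;L^{q_0})}\le\delta_*$. Proposition \ref{key} applies with this $R$ at every $t\in(T_*-R^2,T_*)$. By \eqref{b1}, $\M$ is bounded independently of $t$. Taking $w=n$ in \eqref{form}, we get
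\[
\ddt\|n\|_2^2+\|\nabla n\|_2^2\le\chi_*^2\int|\nabla c|^2n^2\le\frac12\|\nabla n\|_2^2+C\|n\|_2^2.
\]
Hence $n\in L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^1)$. The energy identity for $u$ then gives $u\in L^\infty(0,T_*;L^2)$.

\medskip\noindent\textbf{Step 3: Continuation.} Apply Lemma \ref{high} with $s=0$, using the pair $(p,q)$ if $\alpha\le1$ and $(p_0,q_0)$ if $\alpha>1$. On $(0,T_*)$ the solution is then bounded in $H^2$, with $n,c\in L^2_tH^3$ and $u\in L^2_tH^{2+\alpha}$. The equations give $\partial_tn,\partial_tc\in L^2_tH^1$. They also give $\partial_tu\in L^2_tH^{2-\alpha}$, because $\nabla\cdot(u\otimes u)\in L^2_tH^{1+\alpha}$ and $\alpha>\frac12$. By the Lions-Magenes lemma, $(n,c,u)\in C([0,T_*];H^2)$. The local existence theorem, applied at time $T_*$, contradicts maximality. \qed

\section{Global existence and time-decay estimates}\label{S4}

\subsection{Proof of Theorem \ref{T2}}

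Suppose that $T_*<\infty$. Write $u=v+w$, where
\[
v(t)=-\int_0^tS(t-s)\mathbb P(n\nabla\phi)(s)\,ds.
\]
Since $\frac94<2\alpha$, \eqref{buoy} shows that $v\in L^\infty(0,T_*;L^4)$. The remainder solves $\partial_tw+\Lambda^{2\alpha}w=-\mathbb P(u\cdot\nabla u)$ with $w(0)=u_0$. Using $\|w\|_4\le C\|w\|_2^{1/4}\|\nabla w\|_2^{3/4}$, we obtain
\begin{align*}
\frac12\ddt\|w\|_2^2+\|\Lambda^\alpha w\|_2^2=\int(u\cdot\nabla w)\cdot v
&\le C(1+\|w\|_4)\|\nabla w\|_2\\
&\le\frac12\|\nabla w\|_2^2+C(1+\|w\|_2^2).
\end{align*}
As $\|\nabla w\|_2^2\le\|w\|_2^2+\|\Lambda^\alpha w\|_2^2$, this gives $w\in L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^\alpha)$.

By interpolation $w\in L^{8\alpha/3}(0,T_*;L^4)$, and so the same holds for $u$. The pair $(p,q)=(\frac{8\alpha}3,4)$ satisfies \eqref{PS}, since $\frac{2\alpha}p+\frac3q=\frac32\le2\alpha-1$. This contradicts Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T3}: Uniform bounds}

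As in \cite{HSW}, we handle the buoyancy with Hardy's inequality. Testing the fluid equation by $u$ and by $\Lambda^{2\alpha}u$ gives
\begin{align}
\ddt\|u\|_2^2+\|\Lambda^\alpha u\|_2^2&\le C\Gamma^2\|\nabla n\|_2^2,\label{u0}\\
\ddt\|\Lambda^\alpha u\|_2^2+\|\Lambda^{2\alpha}u\|_2^2&\le C\|\Lambda^{\frac52-\alpha}u\|_2^2\|\Lambda^\alpha u\|_2^2+C(\Gamma+A)^2\|\nabla n\|_2^2.\label{u1}
\end{align}
Here we used \eqref{hardy}, the bound $|x||\nabla\phi|\le\Gamma+A$, and $\|u\cdot\nabla u\|_2\le\|u\|_{6/(3-2\alpha)}\|\nabla u\|_{3/\alpha}$.

The goal is to prove, with $K$ independent of $t$, that
\begin{equation}\label{F}
\int|\nabla c(t)|^2w^2\le K\big((1+t)^{-1}\|w\|_2\|\nabla w\|_2+(1+t)^{-3/2}\|w\|_2^2\big)\quad\text{for all }w\in H^1.
\end{equation}
From now on, $\delta_*$ is the constant of Proposition \ref{key} for $(p,q)=(2,\infty)$.

\begin{lemma}\label{long}
Let $T\le T_*$ and $t_0>0$. Suppose that, for $t<T$,
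\[
\|\nabla c(t)\|_6\le K_0\ \text{ if }t\le t_0,\qquad\|u\|_{L^2(t/2,t;L^\infty)}\le\delta_*\ \text{ if }t\ge t_0.
\]
Then \eqref{F} holds on $[0,T)$. Moreover, for $t<T$ and $1\le r<\infty$,
\begin{gather}
\|n(t)\|_r\le C_r(1+t)^{-\frac32(1-\frac1r)},\qquad\int_0^T\|\nabla n\|_2^2\le C\|n_0\|_2^2,\label{nd}\\
\|u(t)\|_2^2+\int_0^t\|\Lambda^\alpha u\|_2^2\le\|u_0\|_2^2+C\Gamma^2\|n_0\|_2^2.\label{ud}
\end{gather}
The constants depend only on $t_0,K_0,\alpha,A,M,\chi,f$, and $C_r$ also on $r$.
\end{lemma}

\begin{proof}
For $t\le t_0$, \eqref{F} follows from $\int|\nabla c|^2w^2\le C\|\nabla c\|_6^2\|w\|_2\|\nabla w\|_2$. For $t\ge t_0$, use \eqref{form} with $R^2=t/2$. Indeed, Lemma \ref{basic} gives
\[
\M\le R^{-3}\|n_0\|_1+R^{-5}\|c_0\|_2^2\le C(1+t)^{-3/2}.
\]

Let $r\ge2$ and $z=n^{r/2}$. Then
\[
\ddt\|z\|_2^2+\frac{4(r-1)}r\|\nabla z\|_2^2=2(r-1)\int\chi z\nabla z\cdot\nabla c.
\]
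By \eqref{F} and Young's inequality,
\begin{equation}\label{z}
\ddt\|z\|_2^2+\|\nabla z\|_2^2\le C_r(1+t)^{-3/2}\|z\|_2^2.
\end{equation}
The coefficient on the right is integrable in time. The case $r=2$ gives the second bound in \eqref{nd}, and then \eqref{u0} gives \eqref{ud}.

Put $Y=\|n\|_r^r$. Interpolating between $L^1$ and $L^{3r}$, we have
\[
\|\nabla z\|_2^2\ge C^{-1}\|n\|_{3r}^r\ge C_r^{-1}Y^{1+\frac2{3(r-1)}}.
\]
Insert this in \eqref{z} and remove the right side by a bounded integrating factor. We obtain $Y\le C_r(1+t)^{-3(r-1)/2}$. The range $1\le r<2$ follows by interpolation.
\end{proof}

\noindent\emph{Case 1: $\frac54\le\alpha<\frac32$.} The solution is global by Theorem \ref{T2}, and $\|c(t)\|_\infty\to0$ by Lemma \ref{basic}. For large times we can therefore use a weighted estimate as in \cite{Tao,CKL}. With $\varphi(c)=1+(1+\chi_*^2)c^2$,
\[
\ddt\int n^2\varphi+\int\Big[2\varphi|\nabla n|^2+(4\varphi'-2\chi\varphi)n\nabla n\cdot\nabla c+(\varphi''-2\chi\varphi')n^2|\nabla c|^2\Big]=-\int n^3f\varphi'\le0.
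\]
With its coefficients evaluated at $c=0$, the bracket is at least $\frac32|\nabla n|^2+2n^2|\nabla c|^2$. It is therefore at least $|\nabla n|^2$ once $\|c\|_\infty$ is small. Hence $\int_0^\infty\|\nabla n\|_2^2<\infty$.

By \eqref{u0}, $u\in L^\infty(0,\infty;L^2)$ and $\Lambda^\alpha u\in L^2(0,\infty;L^2)$. Since $\frac52-\alpha\le\alpha$, we have $\|\Lambda^{\frac52-\alpha}u\|_2^2\le C+\|\Lambda^\alpha u\|_2^2$. So \eqref{u1} and Gr\"onwall's lemma give $\Lambda^{2\alpha}u\in L^2(0,\infty;L^2)$. Because $\alpha<\frac32<2\alpha$, it follows that $u\in L^2(0,\infty;L^\infty)$.

Lemma \ref{long} now applies with $T=\infty$ and $t_0$ large. Lemma \ref{high}, with $s=\alpha$ and $(p,q)=(2,\infty)$, gives \eqref{unif}.

\medskip\noindent\emph{Case 2: $\frac12<\alpha<\frac54$.} In this case constants depend only on $\alpha,A,M,\chi,f$. For small $\delta$ we have $\|u_0\|_\infty\le C\delta^{1/4}<1$. Let $T\in(0,T_*]$ be maximal with
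\begin{equation}\label{boot}
\|u\|_{L^\infty(0,T;L^\infty)}\le1,\qquad\|u\|_{L^2(0,T;L^\infty)}\le\delta_*.
\end{equation}
By Duhamel's formula, the continuous function $Z(t)=\sup_{\tau\le t}\|(n,\nabla c)(\tau)\|_6$ satisfies
\[
Z(t)\le C+Ct^{1/2}Z(t)+Ct^{1/4}Z(t)^2,\qquad t<T.
\]
Hence $Z(t)\le2C$ for $t\le t_0$, $t<T$, where $t_0>0$ depends only on the listed parameters. So Lemma \ref{long} applies on $[0,T)$, and the right side of \eqref{ud} is at most $C\delta^2$.

Lemma \ref{high} applies too, with $s=\alpha$, $q=\infty$ and $p=\frac{2\beta}{2\beta-1}\ge2$. Indeed, \eqref{boot} gives $\int_0^T\|u\|_\infty^p\le1$, and \eqref{nd} bounds $\int_0^T\|n\|_{H^1}^2$. We now use
\[
\|u\|_\infty\le C\|u\|_2^{\frac14}\|\Lambda^2u\|_2^{\frac34},\qquad
\|u\|_\infty\le C\|\Lambda^\alpha u\|_2^{\alpha-\frac12}\|\Lambda^{1+\alpha}u\|_2^{\frac32-\alpha}.
\]
They show that the two norms in \eqref{boot} are at most $C\delta^{1/4}$ and $C\delta^{\alpha-1/2}$. For small $\delta$ this strictly improves \eqref{boot}, so $T=T_*$. Since $u$ is bounded, Theorem \ref{T1} gives $T_*=\infty$. The estimates just obtained give \eqref{unif}.

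\subsection{Proof of Theorem \ref{T3}: Time-decay estimates}

The $L^r$ rates are contained in Lemmas \ref{basic} and \ref{long}. For the derivatives we use the following consequence of Gr\"onwall's lemma. If $Y,a,b\ge0$ and $Y'\le aY+b$ on $[t/2,t]$, then
\begin{equation}\label{ug}
Y(t)\le\exp\Big(\int_{t/2}^ta\Big)\Big(\frac2t\int_{t/2}^tY+\int_{t/2}^tb\Big).
\end{equation}

Let $Y=\|(\nabla n,\nabla c)\|_2^2$. By \eqref{b1}, \eqref{z} with $r=2$, and the $L^2$ rates, we have $\int_{t/2}^tY\le Ct^{-3/2}$. Test the first two equations by $-\Delta n$ and $-\Delta c$. Since $n$ is bounded and $f(c)\le Cc$,
\[
Y'+\|(\Delta n,\Delta c)\|_2^2\le C\|(u,\nabla c)\|_\infty^2Y+C\|n\|_\infty^2\|\Delta c\|_2^2+C\|n\|_4^2\|c\|_4^2.
\]
The coefficient of $Y$ is integrable on $(0,\infty)$ by \eqref{unif}. The second term is absorbed for large $t$, because $\|n\|_\infty\le C\|n\|_2^{1/4}\|\Delta n\|_2^{3/4}\to0$. The third is $O(t^{-9/2})$. Thus \eqref{ug} gives $Y(t)\le Ct^{-5/2}$ for large $t$, which completes \eqref{decay}.

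If $\alpha\le\frac54$, then $\alpha\le\frac52-\alpha\le2+\alpha$. So $\|\Lambda^{\frac52-\alpha}u\|_2^2$ is integrable on $(0,\infty)$ by \eqref{unif}. Applying \eqref{ug} to \eqref{u1} gives $\|\Lambda^\alpha u(t)\|_2^2\le C(t^{-1}+t^{-3/2})$. Together with \eqref{unif}, this is the stated rate. \qed

\section{Conclusion and extensions}\label{S5}

For admissible coefficients, \eqref{sys} obeys the Prodi-Serrin criterion of the underlying fluid equation and is globally regular from Lions' exponent onward. We add one extension and two open questions.

\medskip\noindent(1) \emph{The Stokes coupling.} If $u\cdot\nabla u$ is deleted from \eqref{sys}, then under \eqref{H1}, \eqref{H2} and \eqref{H3} the norms in \eqref{class} cannot blow up at a finite time $T_*$ for any $\alpha\ge1$. For $H^2$ data, this extends the result of \cite{SWY1} to all admissible coefficients.

By Steps 2 and 3 of Subsection \ref{pfT1}, it suffices to check \eqref{crit}. For $\alpha>1$ this follows from \eqref{buoy}. For $\alpha=1$, take $\lambda=1$ in Lemma \ref{ent}, and put $I=\int\D$ and $n^\sharp=n\mathbf 1_{n>1}$. Sobolev's inequality for $\sqrt{1+n}-1$ gives $\|n^\sharp\|_3\le CI$. With \eqref{b1}, this yields $\|n^\sharp\|_{6/5}\le CI^{1/4}$ and $\|n^\sharp\|_{3/2}\le CI^{1/2}$. Integrating \eqref{entineq} over $\R^3$ and testing the fluid equation by $u$, we get
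\[
\ddt\int\eta+\frac{\kappa_0}2I\le C\|(\nabla c,\nabla u)\|_2^2,\qquad
\ddt\|u\|_2^2+\|\nabla u\|_2^2\le C\|u\|_2+CI^{1/2}.
\]
A linear combination gives $I\in L^1(0,T_*)$. By \eqref{semi},
\[
\|u(t)\|_6\le C+C\int_0^t(t-s)^{-3/4}I(s)^{1/2}\,ds.
\]
The Hardy-Littlewood-Sobolev inequality gives $u\in L^4(0,T_*;L^6)$, which is \eqref{crit}.

\medskip\noindent(2) \emph{Arbitrary coefficients.} We have not removed \eqref{H3} for every pair satisfying \eqref{H2}. For example, we make no claim for $\chi=-1$ and $f(c)=c$ with large $c_0$. Admissibility enters the proofs of the three theorems only through Lemma \ref{RH}, so any other proof of that lemma would extend them.

\medskip\noindent(3) \emph{The endpoint criterion.} Our argument needs the critical norm of $u$ to be small on short time intervals. It does not decide whether $u\in L^\infty_tL^3_x$ alone prevents blow-up when $\alpha=1$.

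\section{Appendix: Admissible coefficients}

\begin{proof}[Proof of Proposition \ref{adm}]
Stability under perturbations follows from $\kappa>0$ in \eqref{ric}.

\emph{Condition (ii).} Choose $b>\chi_*/2$ with $bM<\pi/2$, and let $y(s)=b\tan(bs)$. Then $y\ge0$ and $y'=y^2+b^2$. So \eqref{ric} holds with $\kappa=\frac12(b^2-\chi_*^2/4)$ when $h$ is a sufficiently small positive constant.

\emph{Condition (i).} For a positive Lipschitz function $h$, put
\[
\mathcal R_h=\Big[\tfrac14(\chi-hf)^2-hf'-\tfrac12h'f\Big]_+.
\]
First take $h=1/(g+\tau)$ with $\tau>0$. Then $0\le hf\le\chi_*$, and $\chi-hf=\tau\chi/(g+\tau)\to0$ in $L^2(0,M)$ as $\tau\to0$.

The function $\chi f=f^2/g$ is nondecreasing, and $f'=0$ a.e.\ on $\{f=0\}$. Hence $2f'g-fg'\ge0$ a.e., that is, $f'\ge\chi g'/2$. It follows that
\[
hf'+\tfrac12h'f=\frac{2f'g-fg'+2\tau f'}{2(g+\tau)^2}\ge\frac{\tau\chi g'}{2(g+\tau)^2}\ge-C\tau.
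\]
In the last step we used that $\chi\ge0$, and that by concavity $g\ge g(M)>0$ wherever $g'<0$. Thus $\|\mathcal R_h\|_{L^1(0,M)}\to0$ as $\tau\to0$.

Put $L=\chi_*+2$ and fix $\tau$ with $\|\mathcal R_h\|_{L^1}<e^{-LM}$. Extend $g+\tau$ to $\R$ by its tangent lines at the endpoints, and mollify. The resulting smooth concave functions converge uniformly on $[0,M]$, and their derivatives converge boundedly a.e. We obtain a smooth $h>0$ with $1/h$ concave, $hf\le L-1$ and $\|\mathcal R_h\|_{L^1}<e^{-LM}$.

Finally, let $y$ solve $y'=Ly+\mathcal R_h+\kappa$ with $y(0)=0$. This function is Lipschitz, and for small $\kappa>0$,
\[
0\le y\le e^{LM}\big(\|\mathcal R_h\|_{L^1}+\kappa M\big)\le1.
\]
Hence $y^2+hfy\le Ly$, and \eqref{ric} follows.
\end{proof}

\end{document}
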